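\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization}{Organization}
\newtheorem*{conventions}{Conventions and notation}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ee}{\mathrm e}
\newcommand{\ZZ}{\mathbb Z}
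\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\title[The order of Nakayama automorphisms]
{Graded Cartan matrices and the order of\\ Nakayama automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is not known whether the Nakayama automorphism of a Calabi--Yau Frobenius
algebra has finite order modulo inner automorphisms. We prove this in every
positive characteristic when the automorphism group permutes the simple modules
transitively. The proof uses Reidemeister torsion to show, in any
characteristic, that a semisimple twist of infinite order forces a graded Cartan
matrix to have constant rank. The general question remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $A$ be a basic indecomposable self-injective algebra of finite dimension over
an algebraically closed field $k$. For an automorphism $\varphi$ of $A$, write
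$A_\varphi$ for the bimodule $A$ with actions $a\cdot x\cdot b=ax\varphi(b)$.
Its isomorphism class determines, and is determined by, the class of $\varphi$ in
the outer automorphism group $\Out(A)$. A \emph{Nakayama automorphism} is an
automorphism $\nu$ with $\Hom_k(A,k)\cong A_\nu$. We call $\varphi$ a
\emph{twist} of $A$ if some bimodule syzygy satisfies
\begin{equation}
 \Omega^N_{A^{\ee}}(A)\cong A_\varphi,\qquad N>0.
 \label{eq:twist}
\end{equation}
An algebra with a twist is \emph{twisted periodic}. It is \emph{periodic} if the
identity is a twist. Following Eu--Schedler \cite{EuSchedler}, we call it
\emph{Calabi--Yau Frobenius} if $\nu^{-1}$ is a twist. We consider the following
question.

\begin{question}
\label{q:order}
Does the Nakayama automorphism of a Calabi--Yau Frobenius algebra $A$ have finite
order in $\Out(A)$?
\end{question}

Its main instance comes from higher Auslander--Reiten theory. Herschend--Iyama
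\cite{HerschendIyama} prove that $d$-representation-finite algebras are twisted
fractionally Calabi--Yau, and ask whether the twist can be removed. This is
governed by the order of the Nakayama automorphism of the higher preprojective
algebra; see \cite{CDIM,Grant}. Question~\ref{q:order} would follow from the
periodicity conjecture, which predicted that all twists have finite order in
$\Out(A)$, but Enomoto \cite{Enomoto} has disproved that conjecture.

We give a partial answer. Let $e_1,\ldots,e_n$ be a complete set of primitive
orthogonal idempotents. A $\ZZ$-grading of $A$ in which they have degree zero has
the \emph{graded Cartan matrix}
\[
 C(t)_{ij}=\sum_{m}\dim_k(e_iA_me_j)\,t^m .
\]
We call the grading \emph{trivial} if there are integers $b_1,\ldots,b_n$ such
that each $e_iAe_j$ is concentrated in degree $b_i-b_j$. Our result concerns
arbitrary twists.

\begin{theoremA}[= Theorem~\ref{thm:main}]
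Let $\varphi$ be a twist of $A$, and assume one of the following conditions.
\begin{enumerate}
\item For every nontrivial $\ZZ$-grading of $A$, the rank of $C(t)$ is a
nonconstant function of $t\in\CC^\times$.
\item The group $\Aut(A)$ acts transitively on the isomorphism classes of simple
$A$-modules.
\end{enumerate}
Then a positive power of $\varphi$ is unipotent in $\Out(A)$. If $k$ has positive
characteristic, then $\varphi$ has finite order in $\Out(A)$ and $A$ is periodic.
In particular, Question~\ref{q:order} has a positive answer in positive
characteristic under either condition.
\end{theoremA}

Condition (2) holds, for example, when the Nakayama permutation is a single
cycle. The characteristic need not be large, and $A$ need not lift to
characteristic zero. We do not settle Question~\ref{q:order} in general: we have
no argument without (1) or (2), and in characteristic zero we do not exclude a
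unipotent twist.

The semisimple part of a twist defines a grading of $A$. We compute the torsion of
one period of the graded bimodule resolution twice, using the left and the right
radical filtrations. Comparing the answers gives a linear differential equation
for the graded Cartan matrix, which forces its rank to be constant. Under
condition (2), positivity of its entries then shows that the grading is trivial.

\begin{remark}
Graded Cartan matrices were used by Bergh--Madsen \cite{BerghMadsen} to detect
nonvanishing of Hochschild homology. Their gradings are nonnegative, whereas ours
need not be. Proving that a twist has finite order by taking determinants is the
idea of Vafa's theorem on tensor categories; see \cite{Etingof}.

Some hypothesis is needed in Theorem~A. The algebras of
\cite[Theorem~A]{Enomoto} have three simple modules and are twisted periodic but
not periodic, also over suitable fields of positive characteristic.
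\end{remark}

\begin{organization}
In Section~\ref{sec:grading} we attach a grading to a twist.
Section~\ref{sec:rank} proves that its Cartan matrix has constant rank.
Section~\ref{sec:order} studies the symmetries of this matrix and proves
Theorem~\ref{thm:main}.
\end{organization}

\begin{conventions}
The field $k$ and the algebra $A$ are as above, and $J$ is the radical of $A$.
Automorphisms are $k$-linear, and $\Aut(A)$ and $\Out(A)$ are regarded as linear
algebraic groups. Bimodules are finite-dimensional and $k$ acts centrally on them.
We put $S=\bigoplus_i ke_i\cong A/J$. For an abelian group $M$, the group algebra
$\QQ[M]$ has the basis $t^m$, $m\in M$.
\end{conventions}

\section{The grading attached to a twist}
\label{sec:grading}

Fix a twist $\varphi$. Since $\Omega_{A^{\ee}}$ commutes with twisting the right
action, every positive power of $\varphi$ is again a twist. After passing to such
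a power, we may assume that the Zariski closure $G$ of $\langle\varphi\rangle$ in
$\Aut(A)$ is connected. As $G$ is commutative, it is the product of a torus $H$
and a unipotent group \cite[Sections~4 and~8]{Borel}. Write $\varphi=hu$
accordingly. The powers of $h$ are dense in $H$.

Let $M$ be the character lattice of $H$. The weight spaces of $H$ form a grading
$A=\bigoplus_{m\in M}A_m$ in which $J$ is homogeneous. By density, the
homomorphism
\begin{equation}
 \chi:M\longrightarrow k^\times,\qquad \chi(m)=m(h),
 \label{eq:chi}
\end{equation}
is injective.

The connected group $G$ acts trivially on $A/J\cong k^n$. Hence $A_0\to A/J$ is
surjective with nilpotent kernel, and we can choose $e_1,\ldots,e_n$ in $A_0$.
We keep this notation for the rest of the paper.

\begin{lemma}
\label{lem:normal-form}
There is an automorphism $\psi$ with the same class as $\varphi$ in $\Out(A)$
which preserves the grading, fixes every $e_i$, and satisfies
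\[
 \det(\psi|_{e_iA_me_j})=\chi(m)^{\dim_k e_iA_me_j}
 \qquad(m\in M,\ 1\le i,j\le n).
\]
\end{lemma}

\begin{proof}
The automorphism $u$ commutes with $H$, so it preserves the grading. Put
$x=\sum_i e_iu(e_i)$. This element lies in $A_0$ and is congruent to $1$ modulo
$J$, and $xu(e_i)=e_ix$. Thus $u'(a)=xu(a)x^{-1}$ defines a graded automorphism
fixing every $e_i$. Conjugation by $x$ acts trivially on each $J^s/J^{s+1}$, so
$u'$ is unipotent. Since $h$ acts on $A_m$ by the scalar $\chi(m)$, we can take
$\psi=hu'$.
\end{proof}

\begin{proposition}
\label{prop:resolution}
There is an exact complex of graded $A$-bimodules
\begin{equation}
 X:\qquad
 0\longrightarrow L\longrightarrow P_{N-1}\longrightarrow\cdots
 \longrightarrow P_0\longrightarrow A\longrightarrow0
 \label{eq:period}
\end{equation}
with maps of degree zero, in which $P_r=A\otimes_SV_r\otimes_SA$ for graded
$S$-bimodules $V_r$. The bimodule $L$ is freely generated on each side by a
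homogeneous element $z$ such that $za=\psi(a)z$ for all $a\in A$.
\end{proposition}

\begin{proof}
The radical of $A^{\ee}$ is homogeneous, so the minimal projective bimodule
resolution of $A$ can be chosen graded. Let $L$ be its $N$th syzygy, with $N$ as
in \eqref{eq:twist}. There are mutually inverse maps of ungraded bimodules
$f:A_\psi\to L$ and $g:L\to A_\psi$.

Both bimodules are graded, so the homogeneous components $f_m$ and $g_m$ are
bimodule maps, and $\sum_mg_{-m}f_m$ is the identity. The endomorphism ring of
$A_\psi$ is isomorphic to the centre of $A$, which is local because $A$ is
indecomposable. Therefore $g_{-w}f_w$ is invertible for some $w\in M$. Comparing
dimensions shows that $f_w$ is an isomorphism, and $z=f_w(1)$ has the required
properties.
\end{proof}

\section{Constancy of the rank}
\label{sec:rank}

For a graded $S$-bimodule $W$, define $[W]\in\Mat_n(\QQ[M])$ by
\[
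 [W]_{ij}=\sum_{m\in M}\dim_k(e_iW_me_j)\,t^m ,
\]
and put $C=[A]$. Each $\xi\in\Hom(M,\QQ)$ gives a derivation $\partial_\xi$ of
$\QQ[M]$ with $\partial_\xi(t^m)=\xi(m)t^m$. We shall express $\partial_\xi C$ in
terms of $C$.

We first recall Reidemeister torsion. Let $K=k^\times\otimes_\ZZ\QQ$, written
additively, and let $\ell:k^\times\to K$ be the natural homomorphism. Its kernel
consists of the roots of unity. In particular, the ordering of a basis does not
affect $\ell$ of a determinant.

Let $Y$ be a bounded exact complex of finite-dimensional vector spaces, with a
basis $c_r$ of each $Y_r$. Choose a family $s_r$ in $Y_r$ that the differential
$d$ maps bijectively onto a basis of $d(Y_r)$. The \emph{torsion} of $Y$ is
\[
 \tau(Y)=\sum_r(-1)^r\,\ell\bigl(\det(d(s_{r+1})\cup s_r\,/\,c_r)\bigr)\in K,
\]
where the determinant is that of the change of basis. It is independent of the
$s_r$. It is additive on short exact sequences of exact complexes, provided the
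basis of each middle term is the union of the basis of the subspace and a lift of
the basis of the quotient \cite[Section~3]{Milnor}.

By a \emph{basis} of a graded $S$-bimodule $W$ we mean a union of bases of the
spaces $e_iW_me_j$. For a bounded exact complex $Y$ of graded $S$-bimodules with
such bases, define $T(Y)\in\Mat_n(\QQ[M])\otimes_\QQ K$ by
\[
 T(Y)_{ij}=\sum_{m\in M}t^m\otimes\tau\bigl((e_iYe_j)_m\bigr),
\]
where the subscript $m$ refers to the $M$-grading.

Let $W$ be a graded $S$-bimodule with a basis, and give $W\otimes_SY$ the product
bases. Its component of degree $m$ at $(i,j)$ is a direct sum of based complexes,
with one copy of $(e_lYe_j)_{m-m'}$ for each basis vector of $e_iW_{m'}e_l$. This
and the corresponding observation for $Y\otimes_SW$ give
\begin{equation}
 T(W\otimes_SY)=[W]\,T(Y),\qquad T(Y\otimes_SW)=T(Y)\,[W].
 \label{eq:product}
\end{equation}

\begin{proposition}
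\label{prop:equation}
For every $\xi\in\Hom(M,\QQ)$, there are $U,U'\in\Mat_n(\QQ[M])$ such that
\begin{equation}
 \partial_\xi C=CU+U'C.
 \label{eq:differential}
\end{equation}
\end{proposition}

\begin{proof}
We compute the torsion of the complex \eqref{eq:period} for two choices of basis
and then compare them.

Choose a basis $\mathcal B$ of the graded $S$-bimodule $A$ which contains the
$e_i$ and contains a basis of every $J^s$. Choose bases of the $V_r$, and give
$P_r$ the product basis. The bimodule $L$ has the two bases $\mathcal Bz$ and
$z\mathcal B$. Denote the corresponding values of $T(X)$ by $T_{\mathrm l}$ and
$T_{\mathrm r}$.

\medskip
\noindent\textbf{Step 1: The two radical filtrations.}
As a complex of left $A$-modules, $X$ is bounded, exact and termwise projective,
hence contractible. Therefore $X/JX$ is exact. Its terms are $Sz$, the
$V_r\otimes_SA$ and $S$, with their evident bases. By projectivity,
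multiplication gives isomorphisms of complexes of graded $S$-bimodules
\[
 (J^s/J^{s+1})\otimes_S(X/JX)\longrightarrow J^sX/J^{s+1}X
 \qquad(s\ge0).
\]
In particular, all the complexes $J^sX$ and $J^sX/J^{s+1}X$ are exact.

Give $L$ the basis $\mathcal Bz$. Then each $J^sX$ is spanned by basis vectors,
namely those whose left factor from $\mathcal B$ lies in $J^s$, and the displayed
isomorphisms preserve the bases. Additivity and \eqref{eq:product} yield
\[
 T_{\mathrm l}=\sum_{s\ge0}[J^s/J^{s+1}]\,T(X/JX)=C\,T(X/JX).
\]
The same argument for the filtration by the $XJ^s$, with the basis $z\mathcal B$
of $L$, yields
\[
 T_{\mathrm r}=T(X/XJ)\,C.
\]

\medskip
\noindent\textbf{Step 2: The change of basis.}
The two choices differ only in the term $L$, where $zb=\psi(b)z$. Let $w$ be the
degree of $z$. By Lemma~\ref{lem:normal-form}, the change of basis in
$e_iL_{m+w}e_j$ has determinant $\chi(m)^{\dim_ke_iA_me_j}$. Define
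$D\in\Mat_n(\QQ[M])\otimes_\QQ K$ by
\[
 D_{ij}=\sum_{m\in M}\dim_k(e_iA_me_j)\,t^m\otimes\ell(\chi(m)).
\]
Then, with a sign depending only on the position of $L$ in $X$,
\begin{equation}
 \pm t^wD=T_{\mathrm l}-T_{\mathrm r}=C\,T(X/JX)-T(X/XJ)\,C.
 \label{eq:comparison}
\end{equation}

Since \eqref{eq:chi} is injective and $M$ is torsion-free, $\chi(M)$ contains no
root of unity other than $1$. Thus $\ell\chi$ embeds $M\otimes\QQ$ in $K$, and
there is a $\QQ$-linear map $\eta:K\to\QQ$ with $\eta\ell\chi=\xi$. Applying $\eta$
to $D$ gives $\partial_\xi C$. We obtain \eqref{eq:differential} by applying
$\eta$ to \eqref{eq:comparison} and dividing by $\pm t^w$.
\end{proof}

\begin{theorem}
\label{thm:rank}
For each $r$, the $r\times r$ minors of $C$ generate either the zero ideal or the
unit ideal of $\QQ[M]$. Consequently, $C$ has the same rank at every point of the
complex torus $\Hom(M,\CC^\times)$.
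\end{theorem}

\begin{proof}
Let $I$ be the ideal generated by these minors, and fix $\xi$. With
$\epsilon^2=0$, the map $f\mapsto f+\epsilon\,\partial_\xi f$ is a ring
homomorphism $\QQ[M]\to\QQ[M][\epsilon]$. By \eqref{eq:differential} it sends $C$
to
\[
 (1+\epsilon U')\,C\,(1+\epsilon U).
\]
The Cauchy--Binet formula shows that the $r\times r$ minors of this matrix lie in
$I+\epsilon I$. Hence $\partial_\xi I\subseteq I$.

The monomials $t^m$ are simultaneous eigenvectors of the $\partial_\xi$, and
distinct monomials have distinct systems of eigenvalues. It follows that $I$ is
spanned by monomials. These are units, which proves the claim.
\end{proof}

\section{The order of the twist}
\label{sec:order}

We next show that automorphisms of $A$ give symmetries of $C$. Every automorphism
can be composed with an inner one so that it permutes the $e_i$.

\begin{lemma}
\label{lem:symmetry}
Let $\alpha\in\Aut(A)$ satisfy $\alpha(e_i)=e_{\pi(i)}$ for a permutation $\pi$.
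Then there are $c_1,\ldots,c_n\in M$ such that
\[
 C_{\pi(i),\pi(j)}=t^{c_i-c_j}C_{ij}\qquad(1\le i,j\le n).
\]
\end{lemma}

\begin{proof}
Twisting both actions by $\alpha$ is an exact autoequivalence of the category of
bimodules. Up to isomorphism, it fixes $A$ and sends $A_\varphi$ to
$A_{\alpha^{-1}\varphi\alpha}$. By \eqref{eq:twist}, the classes of $\alpha$ and
$\varphi$ therefore commute in $\Out(A)$. Centralizers are closed, so the class of
$\alpha$ commutes with the image of $H$.

For $g\in H$, the automorphism $\delta(g)=g^{-1}\alpha^{-1}g\alpha$ is thus inner.
It acts on
\[
 \gr A=\bigoplus_{s\ge0}J^s/J^{s+1}
\]
by conjugation with an element $\sum_ix_i(g)e_i$, where $x_i(g)\in k^\times$ and
we normalize $x_1(g)=1$. On a nonzero space $e_i(\gr A)e_j$ we then have
\begin{equation}
 \alpha^{-1}g\alpha=x_i(g)x_j(g)^{-1}\,g.
 \label{eq:two-actions}
\end{equation}
Both $g\mapsto\alpha^{-1}g\alpha$ and $g\mapsto g$ are rational representations of
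$H$ on this space, so $x_ix_j^{-1}$ is a character of $H$. Since the quiver of $A$
is connected, each $x_i$ is a character, say $c_i\in M$.

The two representations in \eqref{eq:two-actions} have formal characters
$C_{\pi(i),\pi(j)}$ and $C_{ij}$, which proves the formula when $e_iAe_j\ne0$.
Otherwise both sides are zero.
\end{proof}

\begin{proposition}
\label{prop:transitive}
If $\Aut(A)$ acts transitively on the isomorphism classes of simple modules, then
$H$ consists of inner automorphisms.
\end{proposition}

\begin{proof}
We split off an eigenvalue of $C$ with nonnegative coefficients and show that it
is a monomial.

\medskip
\noindent\textbf{Step 1: An invariant vector.}
Put $M_\QQ=M\otimes\QQ$. Consider the monomial matrices $Q$ over $\QQ[M_\QQ]$ whose
nonzero entries are $Q_{\pi(i),i}=t^{c_i}$, where $\pi$ is a permutation and
$\sum_ic_i=0$. Those which commute with $C$ form a group $\Gamma$. By
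Lemma~\ref{lem:symmetry}, after subtracting from the $c_i$ their mean, the
permutations arising from $\Gamma$ form a transitive group.

If $Q\in\Gamma$ is diagonal, then $c_i=c_j$ whenever $C_{ij}\ne0$. Connectedness
gives $c_i=0$ for all $i$. Thus $\Gamma$ embeds in the symmetric group and is
finite.

The group $\Gamma$ acts on the column vectors $(t^{b_i})_i$, with $b_i\in M_\QQ$,
by affine transformations of the exponents. The barycentre of an orbit gives a
fixed vector $v=(t^{b_i})_i$. By transitivity, a $\Gamma$-fixed vector in
$\QQ[M_\QQ]^n$ is determined by one of its coordinates, so it is a multiple of
$v$. This applies to $Cv$. Hence $Cv=fv$, where for every $i$
\begin{equation}
 f=\sum_{j=1}^n\sum_{m\in M}\dim_k(e_iA_me_j)\,t^{m+b_j-b_i}.
 \label{eq:eigenvalue}
\end{equation}

\medskip
\noindent\textbf{Step 2: The eigenvalue is a monomial.}
Choose $a>0$ such that $M'=\frac1aM$ contains the $b_i$ and all exponents
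occurring in $\Gamma$, and evaluate our matrices on the connected torus
$\Hom(M',\CC^\times)$. The idempotent $E=|\Gamma|^{-1}\sum_{Q\in\Gamma}Q$ commutes
with $C$, and at each point its image is the line spanned by $v$. Therefore, at
each point,
\[
 \rank C=\rank(fE)+\rank\bigl(C(1-E)\bigr).
\]
The left side is constant by Theorem~\ref{thm:rank}. Each term on the right is at
most its generic value, so both are constant. Since $f$ is positive at the
identity of the torus, it vanishes nowhere. It is therefore a scalar multiple of
a monomial.

There is no cancellation in \eqref{eq:eigenvalue}, and $e_i\in A_0$ contributes the
exponent zero. Hence all exponents occurring there are zero, which means that
$e_iAe_j$ is concentrated in degree $b_i-b_j$. By connectedness, $b_i-b_1\in M$
for all $i$. Thus $g\in H$ acts on $A$ by conjugation with
$\sum_i(b_i-b_1)(g)\,e_i$.
\end{proof}

We can now prove the result stated in the introduction.

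\begin{theorem}
\label{thm:main}
Let $\varphi$ be a twist of $A$. Assume that either
\begin{enumerate}
\item for every nontrivial $\ZZ$-grading of $A$, the rank of the graded Cartan
matrix is nonconstant on $\CC^\times$; or
\item $\Aut(A)$ acts transitively on the isomorphism classes of simple modules.
\end{enumerate}
Then a positive power of $\varphi$ is unipotent in $\Out(A)$. If $k$ has positive
characteristic, then $\varphi$ has finite order in $\Out(A)$ and $A$ is periodic.
If moreover $A$ is Calabi--Yau Frobenius, then its Nakayama automorphism has finite
order in $\Out(A)$.
\end{theorem}

\begin{proof}
Replace $\varphi$ by a positive power and write $\varphi=hu$ as in
Section~\ref{sec:grading}. We claim that $H$ consists of inner automorphisms.
Under (2) this is Proposition~\ref{prop:transitive}.

Assume (1). A one-parameter subgroup of $H$ corresponds to a homomorphism
$\xi:M\to\ZZ$. It defines a $\ZZ$-grading whose Cartan matrix is obtained from $C$
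by substituting $t^{\xi(m)}$ for $t^m$. This matrix has constant rank on
$\CC^\times$ by Theorem~\ref{thm:rank}. The grading is therefore trivial, so the
one-parameter subgroup acts by inner automorphisms. Such subgroups generate $H$,
and the claim follows.

Consequently $\varphi$ has the same class in $\Out(A)$ as the unipotent
automorphism $u$. In characteristic $p>0$, we have $u^{p^r}-1=(u-1)^{p^r}=0$ for
large $r$. Then $\varphi^{p^r}$ is an inner twist, and $A$ is periodic. The last
assertion is the case of the twist $\nu^{-1}$.
\end{proof}

\end{document}
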